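\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ex}{\operatorname{ex}}

\title{When is the exponent $3/2$ tight for 0--1 matrices\\ with two ones in each row?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a zero-one matrix $A$, let $\ex(n,A)$ be the largest number of ones in an $n\times n$ zero-one matrix avoiding $A$. Janzer, Janzer, Magnan and Methuku proved that $\ex(n,A)\leq n^{2-1/t+o(1)}$ if no row of $A$ has more than $t$ ones. For $t=2$ we determine exactly when this exponent is attained: unless $A$ contains the $2\times 2$ all-one matrix, we have $\ex(n,A)=O(n^{3/2-\eps})$ for some $\eps=\eps(A)>0$. This extends the theorem of Conlon and Lee on subdivisions to arbitrary orderings of the two vertex classes.

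We also remove the error term, obtaining the tight bound $O(n^{3/2})$, whenever equal rows of $A$ are consecutive. For all other matrices with at most two ones in each row, we show that $\ex(n,A)\leq n^{3/2}2^{(\log n)^{1/2+o(1)}}$.
\end{abstract}

\section{Introduction}

For a graph $H$, the \emph{extremal number} $\ex(n,H)$ is the largest number of edges in an $H$-free graph on $n$ vertices. Its order of magnitude is unknown for most bipartite graphs, and bounds which apply to large classes of them are rare. A basic one, due to F\"uredi \cite{Fur} and reproved by Alon, Krivelevich and Sudakov \cite{AKS}, says that $\ex(n,H)=O(n^{2-1/t})$ if all degrees in one vertex class of $H$ are at most $t$. Conlon and Lee \cite{CL} conjectured that the exponent can be lowered unless $H$ contains $K_{t,t}$, and they proved this for $t=2$.

\begin{theorem}[Conlon--Lee \cite{CL}]\label{thm:CL}
If $H$ is a $C_4$-free bipartite graph in which all degrees in one class are at most $2$, then $\ex(n,H)=O(n^{3/2-\eps})$ for some $\eps>0$.
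\end{theorem}

Since $\ex(n,C_4)=\Theta(n^{3/2})$, the first assumption cannot be dropped. O.~Janzer \cite{Jan} obtained a much better value of $\eps$. For general $t$, Sudakov and Tomon \cite{ST} proved the bound $o(n^{2-1/t})$ for the graphs in the conjecture.

\subsection{Zero-one matrices}

A zero-one matrix $M$ \emph{contains} a zero-one matrix $A$ if some submatrix of $M$ of the same shape as $A$ has a one wherever $A$ does. Otherwise $M$ is \emph{$A$-free}. We write $w(M)$ for the number of ones in $M$, and $\ex(n,A)$ for the maximum of $w(M)$ over $A$-free $n\times n$ matrices. This function has been studied systematically since the work of F\"uredi and Hajnal \cite{FH}.

If $A$ is the bipartite adjacency matrix of a graph $H$, then $\ex(n,A)=\Omega(\ex(n,H))$. When $H$ is a forest, prescribing the order of the rows and columns costs at most a factor of $n^{o(1)}$, by a recent theorem of Gishboliner and Li \cite{GL}. In general it can cost a power of $n$: Pach and Tardos \cite{PT} found matrices with $\ex(n,A)=\Omega(n^{4/3})$ whose graphs are arbitrarily long cycles. So upper bounds for graphs need not carry over to matrices. Confirming a conjecture of Methuku and Tomon \cite{MT}, B.~Janzer, O.~Janzer, Magnan and Methuku showed that F\"uredi's exponent does carry over.

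\begin{theorem}[Janzer--Janzer--Magnan--Methuku \cite{JJMM}]\label{thm:JJMM}
If every row of $A$ has at most $t$ ones, then $\ex(n,A)\leq n^{2-1/t+o(1)}$.
\end{theorem}

It is natural to ask for which matrices this exponent is correct, and whether the $o(1)$ term is needed for them. Our main result answers the first question completely for $t=2$.

\begin{theorem}\label{thm:saving}
Let $A$ be a zero-one matrix with at most two ones in each row which does not contain the $2\times 2$ all-one matrix. Then $\ex(n,A)=O(n^{3/2-\eps})$ for some $\eps=\eps(A)>0$.
\end{theorem}

Thus a matrix with at most two ones in each row satisfies $\ex(n,A)=n^{3/2+o(1)}$ if and only if its graph contains $C_4$. In particular, this property does not depend on the order of the rows and columns. Theorem~\ref{thm:saving} implies Theorem~\ref{thm:CL}. For a $k\times k$ matrix our proof gives $\eps=k^{-O(k)}$. Some dependence on $A$ is unavoidable, since the usual random construction shows that the $1$-subdivision of $K_b$ has extremal number at least $n^{3/2-O(1/b)}$.

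As for the second question, it was shown in \cite{JJMM} that for $t\geq2$ the $o(1)$ term can be removed if $A$ is \emph{column-$t$-partite}, meaning that its columns split into $t$ intervals, none of which has two ones in the same row. For $t=2$, view the rows as the edges of a multigraph on the columns. The condition then forces this multigraph to be bipartite, with one class preceding the other. Our next result allows any multigraph and any order of the columns, and asks only that parallel edges be listed together.

\begin{theorem}\label{thm:exact}
Let $A$ be a zero-one matrix with at most two ones in each row. Suppose that, for any two distinct columns, the rows having a one in both are consecutive. Then $\ex(n,A)=O(n^{3/2})$.
\end{theorem}

Every such matrix which is not covered by Theorem~\ref{thm:saving} therefore has $\ex(n,A)=\Theta(n^{3/2})$. Along the way we prove a quantitative refinement of the argument of \cite{JJMM}, which needs no assumption on repeated rows.

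\begin{theorem}\label{thm:all}
If every row of $A$ has at most two ones, then $\ex(n,A)\leq n^{3/2}\,2^{\sqrt{\log n}\,(\log\log n)^{O(1)}}$.
\end{theorem}

A standard double counting argument turns these results into statements about heavier rows.

\begin{corollary}\label{cor:t}
Let $t\geq 2$, and let $A'$ be obtained by placing $t-2$ all-one columns to the left of $A$. If $A$ is as in Theorem~\ref{thm:exact}, then $\ex(n,A')=O(n^{2-1/t})$. If $A$ is as in Theorem~\ref{thm:saving}, then $\ex(n,A')=O(n^{2-1/t-\eps})$ for some $\eps>0$.
\end{corollary}

Two questions are left open. We do not know whether $O(n^{3/2})$ holds for every matrix in Theorem~\ref{thm:all}. Nor do we improve Theorem~\ref{thm:JJMM} for $t\geq 3$ beyond Corollary~\ref{cor:t}; the full analogue of Theorem~\ref{thm:saving} in that range would imply the conjecture of Conlon and Lee.

\subsection{Ordered graphs}

An \emph{ordered graph} is a graph with a linear order on its vertices, and $\ex_<(n,H)$ is the largest number of edges in an $n$-vertex ordered graph with no order-preserving copy of $H$. We call $H$ \emph{ordered bipartite} if its vertex set splits into two independent intervals. Let $A_H$ be the adjacency matrix between these intervals. Pach and Tardos \cite{PT} proved that if $\ex(n,A_H)=O(n^c)$ with $c>1$, then $\ex_<(n,H)=O(n^c)$. Transposing a matrix does not change its extremal number, so Theorem~\ref{thm:saving} has the following consequence.

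\begin{theorem}
If $H$ is a $C_4$-free ordered bipartite graph in which all degrees in one of the two intervals are at most $2$, then $\ex_<(n,H)=O(n^{3/2-\eps})$ for some $\eps>0$.
\end{theorem}

This applies to the $1$-subdivision of any graph, with the original vertices placed first and with both classes ordered arbitrarily.

\medskip
\textbf{Organization of the paper.} Section~\ref{sec:outline} describes the idea behind Theorems~\ref{thm:saving} and~\ref{thm:exact}. All proofs are in Section~\ref{sec:proofs}.

\subsection{Proof outline}\label{sec:outline}

The proof of Theorem~\ref{thm:JJMM} in \cite{JJMM} finds pairs of columns with many common rows, and picks among these rows to get the required order. In a matrix $M$ with $n^{3/2-\eps}$ ones, no two columns need have more than one common row. The columns of a copy of $A$ then determine its rows, and the order has to come from the choice of columns.

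We take a large constant $B$ and sample, uniformly at random, columns $x_1,\dots,x_B$ together with a common row $r_{ij}$ for every pair $x_i,x_j$. We only allow pairs whose codegree is not too large, as in the treatment of light and heavy pairs in \cite{CL,Jan}. We do not divide $M$ into blocks in advance. Instead, some of the sampled rows serve as \emph{separators}, and the gaps between them are the intervals into which the rows of $A$ should fall. The columns are treated in the same way.

Suppose that we want $r_{12}$ to lie in a gap $J$. All our other requirements can be written as $\phi_1\psi_2$, where the indicator $\phi_1$ does not involve the label $2$ and the indicator $\psi_2$ does not involve the label $1$. The number of common rows of two columns in $J$ is a positive semidefinite kernel, and so is the number of their common rows outside $J$. By the Cauchy--Schwarz inequality, this lets us replace $\phi_1$ and $\psi_2$ by their averages over many unused labels. In other words, the probability of success barely changes if the edge $12$ is detached from the rest of the pattern. Once every edge has been detached we are left with a matching, and by symmetry its edges appear in each order equally often.

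Applying Cauchy--Schwarz across the reflection which swaps two labels is familiar from the theory of graph norms \cite{CLnorm}, and the averaging step is a second moment version of the finite de Finetti theorem (compare \cite{DF}). The technical point is that discarding the pairs of large codegree destroys positive semidefiniteness. We use the method of \cite{JJMM} to show that the resulting error is negligible when $M$ is $A$-free. Finally, if $M$ has $Cn^{3/2}$ ones with $C$ large, then a gap containing $r_{12}$ usually contains many other common rows of $x_1$ and $x_2$. This gives Theorem~\ref{thm:exact}.

\section{Proofs of our results}\label{sec:proofs}

We regard a matrix as a bipartite graph. Thus $N(r)$ is the set of columns with a one in row $r$, and $N(x)$ is the set of rows with a one in column $x$. Their sizes are $d(r)$ and $d(x)$. For columns $x,y$ we put $N(x,y)=N(x)\cap N(y)$ and $d(x,y)=|N(x,y)|$. Sums over $x,y$ or over $r,r'$ run over ordered pairs, \emph{including equal ones}. Logarithms have base $2$.

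\subsection{Codegree estimates}

Write the integers in $[0,k^s-1]$ with $s$ digits in base $k$. For such an integer $r$ and for $j\in[s]$, let $I_j^+(r)$ consist of the integers which agree with $r$ in the first $j-1$ digits and have a larger $j$-th digit. Define $I_j^-(r)$ likewise, with a smaller $j$-th digit. These sets are (possibly empty) intervals, and
\begin{equation}\label{eq:order}
I_1^-(r)<\dots<I_s^-(r)<r<I_s^+(r)<\dots<I_1^+(r).
\end{equation}
An element $r$ of a set $X\subseteq[0,k^s-1]$ is \emph{$\ell$-rich in $X$} if, for some sign $\sigma$, the set $X$ meets at least $\ell$ of the intervals $I^\sigma_j(r)$. The following is a form of \cite[Lemma 2.1]{JJMM}.

\begin{lemma}\label{lem:rich}
At most $k^{2\ell}$ elements of $X$ are not $\ell$-rich in $X$.
\end{lemma}

\begin{proof}
Assume that $X$ is nonempty. Generate an element of $X$ from left to right, choosing each digit uniformly among those for which the current string still extends to an element of $X$. If $r\in X$ is not $\ell$-rich, then on the way to $r$ there are fewer than $2\ell$ steps with more than one option. So $r$ is generated with probability at least $k^{-2\ell}$.
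\end{proof}

The next lemma follows the Ramsey argument of \cite{JJMM}, with a second application of Lemma~\ref{lem:rich} to reduce the number of colours. Part (iii) is Theorem~\ref{thm:all}.

\begin{lemma}\label{lem:codeg}
Let $A$ have at most two ones in each row. There is a function $\Lambda=\Lambda(n)\geq1$ with $\log\Lambda\leq\sqrt{\log n}\,(\log\log n)^{O(1)}$ such that every $A$-free matrix $M$ with at most $n$ rows and at most $n$ columns satisfies the following.
\begin{enumerate}[(i)]
\item $\sum_{x,y\in S}d(x,y)\leq\Lambda^2|S|^2+\Lambda\sum_{x\in S}d(x)$ for every set $S$ of columns.
\item $\sum_{x,y}d(x,y)^2\leq\Lambda^2\sum_r d(r)^2+\Lambda\sum_x d(x)^2$.
\item $w(M)\leq2\Lambda n^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ have $a$ rows and $b$ columns, where we may assume that $b\geq2$ and $n\geq 2$. Put
\[
s=\lceil\sqrt{\log n}\,\rceil,\qquad k=2^s,\qquad \ell=4^a+1,\qquad h=\lceil\log(s+1)\rceil,\qquad q=4sh^a,
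\]
and let $\Lambda=\max\{k^{2\ell},q^{qb}\}$, which has the stated size. Label the rows of $M$, in order, by elements of $[0,k^s-1]$. For each row $r$, define a graph $G_r$ on $N(r)$ by joining distinct columns $x,y$ if $r$ is not $\ell$-rich in $N(x,y)$. By Lemma~\ref{lem:rich}, each pair is an edge of at most $\Lambda$ of these graphs.

We show that $G_r$ has no independent set of size $q^{qb}$. Let $xy$ be a non-edge. For some sign $\sigma$, the set $D=\{j\in[s]:N(x,y)\cap I_j^\sigma(r)\neq\emptyset\}$ has more than $2^{2a}$ elements. Apply Lemma~\ref{lem:rich} to $D\subseteq[0,2^h-1]$ in base $2$. Some element of $D$ is $a$-rich in $D$, so $D$ meets each of $a$ disjoint intervals $D_1,\dots,D_a$ which are specified by this element, a sign and an $a$-subset of $[h]$. Colour $xy$ by these three pieces of data together with $\sigma$. This uses at most $q$ colours. By \eqref{eq:order}, the sets
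\[
\bigcup_{j\in D_i\cap[s]}I_j^\sigma(r),\qquad i\in[a],
\]
are disjoint intervals. They are determined by $r$ and the colour, and each of them meets $N(x,y)$.

By the standard bound for multicolour Ramsey numbers, an independent set of size $q^{qb}$ would contain $b$ columns all of whose pairs have the same colour. There would then be $a$ disjoint intervals of rows, each containing a common row for every pair of these columns. Taking a suitable row from each interval gives a copy of $A$, a contradiction.

By Tur\'an's theorem, a graph with $v\geq1$ vertices and $e$ edges has an independent set of size at least $v^2/(2e+v)$. Hence, for any set $S$ of columns,
\[
|N(r)\cap S|^2\leq\Lambda\big(2e(G_r[N(r)\cap S])+|N(r)\cap S|\big).
\]
Summing over $r$ gives (i). To get (ii), apply (i) with $S=N(r)$ and sum over $r$. Finally, take $S$ to be the set of all columns in (i). Then $w(M)^2/n\leq\sum_r d(r)^2\leq\Lambda^2n^2+\Lambda w(M)$, which implies (iii).
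\end{proof}

\subsection{A random subdivided clique}\label{sec:frames}

Let $K=20\cdot2^{10}$. We call a matrix \emph{$(n,\delta)$-regular} if it has $n$ rows and columns in total, and each of them contains between $\delta$ and $K\delta$ ones. Throughout this subsection, we fix a matrix $A$ with at most two ones in each row and an integer $B\geq4$, and we set
\begin{equation}\label{eq:parameters}
\eta=\frac1{100B^2},\qquad \eps=\frac{\eta}{6B^2}.
\end{equation}
Let $M$ be an $A$-free $(n,\delta)$-regular matrix with $\delta\geq n^{1/2-\eps}$, where $n$ is large. All asymptotic notation refers to $n\to\infty$ with $A$ and $B$ fixed. Write $\Delta=K\delta$ and $\rho=\delta^2/n\geq n^{-2\eps}$. Since $w(M)\geq\delta n/2$, there are at least $n/(2K)$ columns. As $\Lambda=n^{o(1)}$, parts (iii) and (ii) of Lemma~\ref{lem:codeg} give
\begin{equation}\label{eq:moments}
\Delta\leq n^{1/2+o(1)}\qquad\text{and}\qquad\sum_{x,y}d(x,y)^2\leq n^{2+o(1)}.
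\end{equation}

A pair $(x,y)$ of columns is \emph{light} if $d(x,y)\leq n^\eta$, and \emph{heavy} otherwise. Note that $(x,x)$ is heavy. An \emph{$m$-frame} consists of columns $x_1,\dots,x_m$ and rows $r_{ij}=r_{ji}\in N(x_i,x_j)$ for $1\leq i<j\leq m$, such that all the pairs $(x_i,x_j)$ with $i<j$ are light. The columns of a frame are distinct, but its rows need not be, and no order is imposed on either. A \emph{defective $m$-frame} is defined in the same way, except that the pair $(x_1,x_2)$ is required to be heavy; here $x_1=x_2$ is allowed. Let $Z_m$ be the number of $m$-frames, with $Z_0=1$, and let $Y_m$ be the number of defective $m$-frames.

\begin{lemma}\label{lem:defective}
For $2\leq m\leq B$, we have $Y_m\leq n^{m-\eta+o(1)}$.
\end{lemma}

\begin{proof}
For sets $S,S'$ of columns, the Cauchy--Schwarz inequality and Lemma~\ref{lem:codeg}(i) give
\[
\sum_{x\in S,\,y\in S'}d(x,y)=\sum_r|N(r)\cap S|\,|N(r)\cap S'|\leq\Lambda^2(|S|+\Delta)(|S'|+\Delta).
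\]
Integrating over level sets, we find that any non-negative functions $\phi,\psi$ on the columns satisfy
\begin{align}
\sum_{x,y}\phi(x)\psi(y)d(x,y)&\leq\Lambda^2\big(\|\phi\|_1+\Delta\|\phi\|_\infty\big)\big(\|\psi\|_1+\Delta\|\psi\|_\infty\big)\notag\\
&\leq\Lambda^2\Big(\sum_{x,y}\phi(x)\psi(y)+3n\Delta\max_{x,y}\phi(x)\psi(y)\Big).\label{eq:upper}
\end{align}

Split the codegree function as $d=g+g_1+g_2$, where the three terms retain the values in $[0,n^\eta]$, in $(n^\eta,n^{1/4}]$ and in $(n^{1/4},\infty)$, respectively. By \eqref{eq:moments}, the sum of $g_1$ over all pairs is at most $n^{2-\eta+o(1)}$, and that of $g_2$ is at most $n^{7/4+o(1)}$. We have
\[
Y_m=\sum_{x_1,\dots,x_m}(g_1+g_2)(x_1,x_2)\prod_{\substack{i<j\\ (i,j)\neq(1,2)}}g(x_i,x_j).
\]
Any product of at most $\binom B2$ values of $g$ is at most $n^{1/200}$, so $g_2$ contributes at most $n^{m-1/5}$.

To bound the contribution of $g_1$, for a graph $F$ on $[m]$ not containing the edge $12$ put
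\[
P(F)=\sum_{x_1,\dots,x_m}g_1(x_1,x_2)\prod_{ij\in E(F)}g(x_i,x_j).
\]
Let $ij$ be an edge of $F$, and fix all variables other than $x_i$ and $x_j$. No factor in the summand of $P(F-ij)$ involves both of these variables. So this summand has the form $\phi(x_i)\psi(x_j)$, and it is at most $n^{1/4+1/200}$. Using $g\leq d$ and \eqref{eq:upper}, and then summing over the fixed variables, we obtain
\[
P(F)\leq\Lambda^2\big(P(F-ij)+3n^{m-1}\Delta n^{1/4+1/200}\big)\leq\Lambda^2\big(P(F-ij)+n^{m-1/5}\big).
\]
For the graph with no edges, $P$ is at most $n^{m-\eta+o(1)}$. Deleting the edges one at a time gives $P(F)\leq n^{m-\eta+o(1)}$ for every $F$, and the lemma follows.
\end{proof}

Let $\zeta$ be an $(m-2)$-frame, labelled by $3,\dots,m$. An \emph{extension} of $\zeta$ consists of a column $x$ such that every pair $(x,x_j)$ is light, together with a row from each $N(x,x_j)$, where $3\leq j\leq m$. We will use the following correspondence.
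\begin{itemize}
\item[$(*)$] The $m$-frames and the defective $m$-frames together are in bijection with the quadruples $(\zeta,\xi_1,\xi_2,r)$, where $\xi_1,\xi_2$ are extensions of $\zeta$ whose columns both lie in $N(r)$. Here $r$ plays the role of $r_{12}$.
\end{itemize}
Let $Q_m$ be the number of triples $(\zeta,\xi_1,\xi_2)$ in which $\xi_1,\xi_2$ are arbitrary extensions of $\zeta$.

\begin{lemma}\label{lem:many}
We have $Z_B\geq n^{B-\eta/2}$ and $Z_B\geq\rho Q_B/2$. In particular, $Y_B=o(Z_B)$.
\end{lemma}

\begin{proof}
We prove by induction that $Z_m\geq n^{1-3\eps m}Z_{m-1}$ for $1\leq m\leq B$. This holds for $m=1$, as $Z_1\geq n/(2K)$. Let $m\geq2$, and let $f_\zeta(x)$ be the number of extensions of $\zeta$ with column $x$. By $(*)$ and the Cauchy--Schwarz inequality,
\[
Z_m+Y_m=\sum_\zeta\sum_r\Big(\sum_{x\in N(r)}f_\zeta(x)\Big)^2\geq\frac1n\sum_\zeta\Big(\sum_x d(x)f_\zeta(x)\Big)^2\geq\rho Q_m.
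\]
Since $\sum_\zeta\sum_xf_\zeta(x)=Z_{m-1}$, another application of Cauchy--Schwarz gives $Q_m\geq Z_{m-1}^2/Z_{m-2}$. By the induction hypothesis,
\[
\rho Q_m\geq n^{\eps}\cdot n^{1-3\eps m}Z_{m-1}\geq n^{m-3\eps B^2}=n^{m-\eta/2}.
\]
Lemma~\ref{lem:defective} now shows that $Y_m\leq\rho Q_m/2$. Hence $Z_m\geq\rho Q_m/2\geq n^{1-3\eps m}Z_{m-1}$, which completes the induction. Multiplying these inequalities gives $Z_B\geq n^{B-3\eps B^2}=n^{B-\eta/2}$.
\end{proof}

From now on we consider a uniformly random $B$-frame. Its distribution is invariant under permutations of the labels $1,\dots,B$. Given its columns, the rows $r_{ij}$ are independent, and $r_{ij}$ is uniform in $N(x_i,x_j)$. We write the frame as $(\zeta,\xi_1,\xi_2,r_{12})$, as in $(*)$.

\begin{lemma}\label{lem:random}
The random $B$-frame has the following properties.
\begin{enumerate}[(i)]
\item $\PP(r_{12}=r_{34})=o(1)$.
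\item $\EE[1/d(x_1,x_2)]\leq2/\rho$.
\item Let $J(\zeta)$ be a set of rows depending only on $\zeta$, let $\phi,\psi$ be functions with values in $[-1,1]$, and let $0\leq\lambda\leq1$. If $\EE[\phi(\zeta,\xi_1)\phi(\zeta,\xi_2)]\leq\lambda^2$, then
\[
\big|\EE\big[\phi(\zeta,\xi_1)\,\psi(\zeta,\xi_2)\,\mathbf 1_{r_{12}\in J(\zeta)}\big]\big|\leq\lambda+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $r_{12}=r_{34}$, then $x_3\in N(r_{12})$. Choosing $x_1,x_2,r_{12}$ first, we see that there are at most $n^{B-1}\Delta n^{1/200}$ such frames. This is $o(Z_B)$ by \eqref{eq:moments} and Lemma~\ref{lem:many}.

(ii) Each triple $(\zeta,\xi_1,\xi_2)$ belongs to either no frame or exactly $d(x_1,x_2)$ frames. So the expectation is at most $Q_B/Z_B\leq2/\rho$.

(iii) Let $\gamma=Y_B/Z_B=o(1)$. Let $\widehat\phi(\zeta,r)$ be the sum of $\phi(\zeta,\xi)$ over the extensions $\xi$ of $\zeta$ whose column lies in $N(r)$, and define $\widehat\psi$ similarly. By $(*)$,
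\begin{equation}\label{eq:gram}
\Big|\EE\big[\phi(\zeta,\xi_1)\psi(\zeta,\xi_2)\mathbf 1_{r_{12}\in J(\zeta)}\big]-\frac1{Z_B}\sum_\zeta\sum_{r\in J(\zeta)}\widehat\phi(\zeta,r)\widehat\psi(\zeta,r)\Big|\leq\gamma,
\end{equation}
as the difference comes only from the defective frames. This estimate is valid for any two functions with values in $[-1,1]$ and any $J$. Taking the two functions to be equal and $J$ to be the set of all rows, we get
\[
\frac1{Z_B}\sum_{\zeta,r}\widehat\phi(\zeta,r)^2\leq\lambda^2+\gamma\qquad\text{and}\qquad\frac1{Z_B}\sum_{\zeta,r}\widehat\psi(\zeta,r)^2\leq1+\gamma.
\]
By the Cauchy--Schwarz inequality, the expectation in \eqref{eq:gram} therefore has absolute value at most $\sqrt{(\lambda^2+\gamma)(1+\gamma)}+\gamma=\lambda+o(1)$.
\end{proof}

\subsection{Finding the prescribed order}

For a matrix $A_0$ and a positive integer $p$, let $A_0^{(p)}$ be obtained by replacing each row of $A_0$ with $p$ consecutive copies of it.

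\begin{proposition}\label{prop:main}
Let $A_0$ be an $a\times b$ zero-one matrix whose rows are distinct and have exactly two ones each. Put
\[
\theta=\frac1{(2a+1)!\,(2b-1)!},\qquad T=(8a/\theta)^2,\qquad B=4a+2b+1+2T,
\]
and define $\eps$ by \eqref{eq:parameters}. Let $p$ be a positive integer, let $n$ be sufficiently large in terms of $A_0$ and $p$, and suppose that either
\begin{enumerate}[(a)]
\item $p=1$ and $\delta\geq n^{1/2-\eps}$, or
\item $\delta^2\geq(8ap/\theta)\,n$.
\end{enumerate}
Then every $(n,\delta)$-regular matrix contains $A_0^{(p)}$.
\end{proposition}

\begin{proof}
Suppose that $M$ is $(n,\delta)$-regular and $A_0^{(p)}$-free. In both cases $\delta\geq n^{1/2-\eps}$, so Section~\ref{sec:frames} applies with $A=A_0^{(p)}$. Take a uniformly random $B$-frame. Partition the label set $[B]$ into
\begin{itemize}
\item labels $v_1,\dots,v_b$, which represent the columns of $A_0$;
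\item labels $c_1,\dots,c_{b-1}$, which give the column separators;
\item pairs $s_0,\dots,s_a$, which give the row separators;
\item pairs $e'_1,\dots,e'_a$, and two sets $U,U'$ of size $T$.
\end{itemize}
If the $j$-th row of $A_0$ has its ones in columns $k$ and $k'$, put $e_j=\{v_k,v_{k'}\}$. The pairs $e_1,\dots,e_a$ are distinct. Let $J_j$ be the set of rows $r$ with $r_{s_{j-1}}<r<r_{s_j}$. For $0\leq i\leq a$, let $\mathcal E_i$ be the event that
\begin{gather*}
x_{v_k}<x_{c_k}\ \text{ and }\ x_{c_k}<x_{v_{k+1}}\quad\text{for all }k\in[b-1],\\
r_{e'_j}\in J_j\quad\text{for }1\leq j\leq i,\qquad\text{and}\qquad r_{e_j}\in J_j\quad\text{for }i<j\leq a.
\end{gather*}
Thus $\mathcal E_0$ produces a copy of $A_0$, and in $\mathcal E_i$ the first $i$ rows have been detached from it.

The event $\mathcal E_a$ prescribes the order of the columns of $2b-1$ labels, and the order of the rows of $2a+1$ pairs which are disjoint from each other and from these labels. The columns are always distinct, and the rows are distinct with probability $1-o(1)$ by Lemma~\ref{lem:random}(i). We may permute the labels and the pairs independently without changing the distribution, so
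\begin{equation}\label{eq:matching}
\PP(\mathcal E_a)=\theta-o(1).
\end{equation}

\begin{claim}\label{claim:detach}
For every $i\in[a]$, we have $|\PP(\mathcal E_{i-1})-\PP(\mathcal E_i)|\leq2T^{-1/2}+o(1)$.
\end{claim}

\begin{proof}
By symmetry we may assume that $e_i=\{1,2\}$. Let $\chi$ be the indicator of $r_{12}\in J_i$, and note that $J_i$ depends only on $\zeta$. Every other condition in $\mathcal E_{i-1}$ involves at most one of the labels $1$ and $2$. Indeed, columns and rows are only ever compared with separators, and $e_j\neq e_i$ for $j\neq i$. Among these other conditions, let $\psi_2$ be the indicator that all those involving the label $2$ hold, and let $\phi_1$ be the indicator that all the rest hold. Then $\phi_1$ is a function of $(\zeta,\xi_1)$, $\psi_2$ is a function of $(\zeta,\xi_2)$, and
\[
\PP(\mathcal E_{i-1})=\EE[\phi_1\psi_2\chi].
\]

For $u\in U\cup\{2\}$, define $\phi_u$ by substituting the label $u$ for the label $1$ in the definition of $\phi_1$. For $u'\in U'\cup\{1\}$, define $\psi_{u'}$ by substituting $u'$ for $2$ in the definition of $\psi_2$. The averages
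\[
\overline\phi=\frac1T\sum_{u\in U}\phi_u\qquad\text{and}\qquad\overline\psi=\frac1T\sum_{u'\in U'}\psi_{u'}
\]
depend only on $\zeta$. Given $u\in U$ and $u'\in U'$, consider a permutation of $[B]$ which sends $u$ to $1$, $u'$ to $2$ and $\{1,2\}$ to $e'_i$, and which fixes the other labels appearing in $\mathcal E_{i-1}$. It turns $\phi_u\psi_{u'}\chi$ into the indicator of $\mathcal E_i$. Hence $\PP(\mathcal E_i)=\EE[\overline\phi\,\overline\psi\,\chi]$, and so
\begin{equation}\label{eq:difference}
\PP(\mathcal E_{i-1})-\PP(\mathcal E_i)=\EE\big[(\phi_1-\overline\phi)\,\psi_2\,\chi\big]+\EE\big[\overline\phi\,(\psi_2-\overline\psi)\,\chi\big].
\end{equation}

The variables $\phi_u$ with $u\in U\cup\{1,2\}$ are exchangeable. Writing $\alpha=\EE[\phi_1^2]$ and $\beta=\EE[\phi_1\phi_2]$, we have
\[
\EE\big[(\phi_1-\overline\phi)(\phi_2-\overline\phi)\big]=\beta-2\beta+\frac{\alpha+(T-1)\beta}{T}=\frac{\alpha-\beta}T\leq\frac1T.
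\]
The two factors on the left are the values of a single $[-1,1]$-valued function at $(\zeta,\xi_1)$ and at $(\zeta,\xi_2)$. By Lemma~\ref{lem:random}(iii), the first term in \eqref{eq:difference} has absolute value at most $T^{-1/2}+o(1)$. The same argument applied to $\psi$, with the labels $1$ and $2$ exchanged, bounds the second term.
\end{proof}

Since $2aT^{-1/2}=\theta/4$, Claim~\ref{claim:detach} and \eqref{eq:matching} give $\PP(\mathcal E_0)\geq\theta/2$ for large $n$. When $\mathcal E_0$ holds, we have $x_{v_1}<\dots<x_{v_b}$ and $J_1<\dots<J_a$. So these columns and the rows $r_{e_1}<\dots<r_{e_a}$ form a copy of $A_0$. This is a contradiction in case (a).

In case (b), let $N_j$ be the set of common rows of the two columns labelled by $e_j$. Conditioned on all the columns and on the row separators, $r_{e_j}$ is uniform in $N_j$. Hence, by Lemma~\ref{lem:random}(ii),
\[
\PP\big(r_{e_j}\in J_j\text{ and }|N_j\cap J_j|<p\big)\leq\EE\big[p/|N_j|\big]\leq\frac{2p}\rho\leq\frac\theta{4a}.
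\]
So with probability at least $\theta/4$, the event $\mathcal E_0$ holds and $|N_j\cap J_j|\geq p$ for every $j\in[a]$. Taking $p$ rows from each of these sets gives a copy of $A_0^{(p)}$, which is again a contradiction.
\end{proof}

To pass to a regular matrix, we use the regularization lemma of Erd\H os and Simonovits in the following form.

\begin{lemma}[Jiang--Seiver \cite{JS}]\label{lem:regular}
Let $0<\alpha<1$ and $c\geq1$, and let $N$ be sufficiently large. Every graph with $N$ vertices and at least $cN^{1+\alpha}$ edges has a subgraph with $n\geq N^{\alpha(1-\alpha)/(2+2\alpha)}$ vertices and at least $\frac{2c}5n^{1+\alpha}$ edges, whose maximum degree is at most $20\cdot2^{1+1/\alpha^2}$ times its minimum degree.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:saving} and~\ref{thm:exact}]
For each row of $A$ with fewer than two ones, append one or two new columns having a one in this row only, so that every row has exactly two ones. Let $A_0$ be obtained from the resulting matrix by keeping one copy of each row. In the setting of Theorem~\ref{thm:saving} no row was repeated, so $A_0$ contains $A$; we put $p=1$ and $\alpha=1/2-\eps$, with $\eps$ as in Proposition~\ref{prop:main}. In the setting of Theorem~\ref{thm:exact} equal rows were consecutive, so $A_0^{(p)}$ contains $A$ for some $p$; we put $\alpha=1/2$.

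Let $c$ be a large constant, and let $M$ be an $N\times N$ matrix with at least $c(2N)^{1+\alpha}$ ones. Since $\alpha\geq1/3$, Lemma~\ref{lem:regular} applied to the graph of $M$ shows that $M$ contains an $(n,\delta)$-regular matrix with $\delta\geq\frac{4c}{5K}n^\alpha$, where $n\to\infty$ as $N\to\infty$. If $c$ and $N$ are large enough, this matrix contains $A_0^{(p)}$ by Proposition~\ref{prop:main}. Thus $\ex(N,A)=O(N^{1+\alpha})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:t}]
By adding rows with a single one at the bottom, we may assume that $A$ has no zero column. It then suffices to prove the following for every matrix $A$ with no zero column and every real $\tau>1$. If $\ex(n,A)=O(n^{2-1/\tau})$, and $A^+$ is obtained by placing one all-one column to the left of $A$, then $\ex(n,A^+)=O(n^{2-1/(\tau+1)})$.

Let $M$ be an $A^+$-free $n\times n$ matrix with $Dn$ ones, where $D\geq2$. For a nonzero column $x$, let $M_x$ be the submatrix formed by the rows in $N(x)$ and the columns to the right of $x$. It is $A$-free. After padding it with zero columns, we can cut it into at most $2n/d(x)$ square $A$-free matrices, so $w(M_x)=O(n\,d(x)^{1-1/\tau})$. By Jensen's inequality, applied twice,
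\[
n\binom D2\leq\sum_r\binom{d(r)}2=\sum_xw(M_x)=O\big(n^2D^{1-1/\tau}\big).
\]
Hence $D=O(n^{1-1/(\tau+1)})$, as required.
\end{proof}

\end{document}
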